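\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title[The Felder--Kazhdan theorem]{A short proof of the Felder--Kazhdan
theorem on the classical master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Felder and Kazhdan on the existence
and uniqueness of the Batalin--Vilkovisky extension of a regular function on
a nonsingular affine variety. Two solutions of the master equation are
compared directly, by three elementary canonical transformations in each
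degree. Transformations of the same kind, applied to the diagonal in the
square of a BV variety, show that automorphisms act trivially on BRST
cohomology. We obtain the uniqueness statement in its sharp form: the stable
classes of the ghost bundles are the only invariants of stable equivalence.
An example shows that these invariants, absent from the original statement,
can be nontrivial.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the method of Batalin and Vilkovisky \cite{BV81,BV83}, an action $S_0$
with gauge symmetries is extended, with the help of ghosts and antifields, to
a solution $S$ of the classical master equation $[S,S]=0$. The observables
are read off from the cohomology of $[S,\;]$, the BRST cohomology. Many
choices enter the construction. Felder and Kazhdan \cite{FK} showed that they
do not affect the cohomology if $S_0$ is a regular function on a nonsingular
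affine variety, however singular its critical locus may be. The purpose of
this paper is to give a short and self-contained proof of their main theorem.

We first recall the setting. Let $X$ be a nonsingular affine variety over a
field $k$ of characteristic zero. A non-negatively graded variety $V$ with
support $X$ is given by a sheaf of graded commutative $\mathcal O_X$-algebras
which locally is freely generated by variables of positive degree, finitely
many in each degree. These variables are the \emph{ghosts}. The functions of
degree $p\geq1$, modulo products of functions of positive degree, form a
finitely generated projective $\mathcal O(X)$-module $E^p$, which we call the
$p$-th \emph{ghost module}. The functions on the shifted cotangent bundle
$T^*[-1]V$ are completed polyvector fields on $V$, see Section \ref{ss-cot}.
They form a $P_0$-algebra, that is, a graded commutative algebra with a
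Poisson bracket of degree $1$. A graded variety $M$ with a bracket is
\emph{$(-1)$-symplectic} if it has this form locally on $X$. Write $I_M$ for
the ideal generated by its functions of positive degree.

\begin{definition}[\cite{FK}]\label{d-BV}
Let $M$ be $(-1)$-symplectic with support $X$, and let $S$ be a function of
degree $0$ on $M$. One calls $(M,S)$ a \emph{BV variety with support
$(X,S_0)$} if
\begin{enumerate}
\item[(i)] $S$ restricts to $S_0$ on $X$;
\item[(ii)] $[S,S]=0$;
\item[(iii)] the complex of sheaves $\mathcal O_M/I_M$, with the differential
induced by $d_S=[S,\;]$, is exact in negative degrees.
\end{enumerate}
\end{definition}

An \emph{equivalence} is a Poisson isomorphism which is the identity on $X$
and matches the solutions. An \emph{automorphism} is an equivalence of a BV
variety with itself. A \emph{stable equivalence} is an equivalence after
multiplication by trivial BV varieties. The latter are supported at a point
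and come from acyclic complexes of vector spaces, see Section \ref{ss-triv}.

Under regularity assumptions on $S_0$, the existence of $S$ and its
uniqueness up to canonical transformations are classical
\cite{BV85,FH,HT}; see \cite{BB} for a review. The theorem of \cite{FK},
which is also presented in \cite{Mnev}, needs no such assumptions. Its method
was carried over to the Hamiltonian formalism by M\"uller-Lennert \cite{ML};
the smooth Hamiltonian case had been treated by Sch\"atz \cite{Schaetz}.
Pi\v stalo \cite{Pistalo} proves uniqueness up to homotopy for related
resolutions which need not be symplectic. We know of no proof of the theorem
itself other than that of \cite{FK}.

Call two modules \emph{stably isomorphic} if they become isomorphic after
adding free modules of finite, possibly different, ranks.

\begin{theorem}\label{t-main}
Let $X$ be as above and $S_0\in\mathcal O(X)$.
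\begin{enumerate}
\item[(i)] There is a BV variety $(T^*[-1]V,S)$ with support $(X,S_0)$ and
free ghost modules, and it is unique up to stable equivalence. More
generally, two BV varieties of the form $(T^*[-1]V,S)$ with this support are
stably equivalent if and only if their ghost modules are stably isomorphic in
each degree.
\item[(ii)] Every automorphism of a BV variety $(M,S)$ acts as the identity
on the BRST cohomology $\mathcal H^\bullet(\mathcal O_M,d_S)$. The BRST
cohomology sheaves of any two BV varieties with support $(X,S_0)$ are
canonically isomorphic as sheaves of $P_0$-algebras.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{FK} with one necessary correction. Stable
equivalence is asserted there, and in \cite[Theorem 4.10]{FK}, with no
condition on the ghost modules. Example \ref{ex-curve} shows that this fails
already for $S_0=0$ on a curve. The condition always holds for solutions
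built by adjoining variables, and it always holds locally on $X$. Part (ii)
needs no condition.

The proof in \cite{FK} passes through the Tate resolutions
$\mathcal O_M/I_M$. It shows that they are stably isomorphic, lifts the
isomorphism by a duality for cotangent bundles, and corrects the lift by a
double induction over two filtrations. Automorphisms are then treated by
means of rational one-parameter families and a spectral sequence. We replace
these steps by the use of one kind of canonical transformation, which we call
a \emph{shear}.

For uniqueness, suppose that the first difference between two solutions is
$\sum z_im^i$, where the $m^i$ are polynomials in the ghosts and the $z_i$
are cycles. Add spare ghosts $\beta^i$. One shear creates the term
$\sum z_i\beta^i$, a second replaces $\beta^i$ by $\beta^i+m^i$, and a third
removes $\sum z_i\beta^i$. Linear and nonlinear differences are thus removed
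together. For automorphisms, we move the diagonal of $M\times M$ by shears
with exact hamiltonians. This reduces the problem to a unipotent
automorphism, of which we take the logarithm.

Several ingredients are known. The existence proof is the recursion of
\cite{BV85,FH,HT,FK}, run simultaneously with that of Tate \cite{Tate}. The
three shears follow the pattern of Tietze transformations and of Schanuel's
lemma, which appears for resolutions in \cite[Lemma A.3]{FK}. Lemmas
\ref{l-filt}, \ref{l-ham} and \ref{l-vanish}--\ref{l-exact} have counterparts
in \cite{FK} and are proved again here. The argument for unipotent
automorphisms extends the one given for gauge equivalences in
\cite[\S3.5]{FK}. Viewing a canonical transformation as a Lagrangian graph is
classical \cite{Weinstein}, and the induction in Section \ref{ss-diag} is
modelled on the usual construction of a homotopy between maps of free
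differential algebras \cite{Sullivan}.

Sections \ref{s-graded} and \ref{s-sol} contain the notation and some
elementary lemmas. Part (i) of the theorem is proved in Section \ref{s-eu}
(Theorems \ref{t-exist} and \ref{t-unique}) and part (ii) in Section
\ref{s-auto} (Theorem \ref{t-auto} and Corollary \ref{c-can}). Section
\ref{s-ex} contains the example.

\medskip\noindent{\bf Conventions.}
Ideals and their powers are understood to be closed. Homomorphisms and
derivations are $k$-linear and continuous, and homomorphisms preserve the
degree $|a|$. The map $\ad_a=[a,\;]$ is a derivation of degree $|a|+1$ of the
product and of the bracket, and
\[
[a,b]=-(-1)^{(|a|+1)(|b|+1)}[b,a],\qquad
\ad_{ab}=a\,\ad_b+(-1)^{|a||b|}b\,\ad_a.
\]
The last sign is $+1$ when $ab$ has degree $-1$.

\section{Graded varieties}\label{s-graded}

\subsection{Shifted cotangent bundles}\label{ss-cot}
We begin by unwinding the definitions. Let $B=\mathcal O(X)$, let
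$T=\mathrm{Der}_k B$, and let $V$ be a non-negatively graded variety with
support $X$. Since $E=\bigoplus_{p\geq1}E^p$ is projective, it lifts to the
algebra $C$ of functions on $V$, and $C=\Sym_BE$. Put
\[
Y=\bigoplus_{p\geq1}Y^{-p-1},\quad Y^{-p-1}=(E^p)^*,\qquad
R=\Sym_B(T[1]\oplus Y),
\]
where $T[1]$ is $T$ placed in degree $-1$. All $C^p$ and $R^j$ are finitely
generated projective $B$-modules. The algebra $A$ of functions on
$M=T^*[-1]V$ is a completion of $\Sym_C(\mathrm{Der}(C)[1])$. After a choice
of connection on $E$ it is given by
\begin{equation}\label{e-A}
A^n=\prod_{p\geq0}R^{n-p}\otimes_BC^p.
\end{equation}
We call $p$ the \emph{weight}. The elements of weight $\geq p$ form the ideal
$F^p$ generated by the elements of degree $\geq p$. These ideals define the
topology; we set $F^p=A$ for $p\leq0$. We regard $R$ both as a subalgebra of
$A$ and as the quotient $A/F^1$. The bracket vanishes on $C\times C$ and
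restricts to the perfect pairing $E^p\times Y^{-p-1}\to B$.

Locally on $X$, let the $q^i$ consist of \'etale coordinates on $X$ and a
homogeneous basis of $E$. There are conjugate variables $q_i^*$ of degree
$-1-|q^i|$, with
\begin{equation}\label{e-darboux}
\ad_{q^i}=\partial/\partial q_i^*,\qquad
\ad_{q_i^*}=-\partial/\partial q^i.
\end{equation}
When we adjoin free ghosts $\beta^i$ to $E$, we extend the connection
trivially. The old algebra is then a Poisson subalgebra of the new one, and
has zero bracket with all $\beta^i$ and $\beta_i^*$.

\subsection{The leading term of a bracket}
In the following lemma $S$ need not solve the master equation.

\begin{lemma}\label{l-filt}
Let $S\in A^0$.
\begin{enumerate}
\item[(i)] $[A^n,F^p]\subset F^{\min(p,\,p+n+1)}$.
\item[(ii)] The map $\ad_S$ induces a $B$-linear derivation $\delta_S$ of
$R=A/F^1$. On $F^p/F^{p+1}=R\otimes_BC^p$ it acts as $\delta_S\otimes1$,
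which we also denote by $\delta_S$.
\item[(iii)] Let $v\in F^p\cap A^0$, $p\geq1$. Then $\delta_{S+v}=\delta_S$
on $R^{\geq-p}$, and
\[
[S+v,S+v]\equiv[S,S]+2\delta_Sv\mod F^{p+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the Leibniz rule to $[a,bc]$ with $|a|=n$ and $|c|\geq p$.
For (ii), note that $[S,C^p]\subset A^{p+1}\subset F^{p+1}$ for all $p\geq0$.
In (iii), $\delta_v$ vanishes on $R^{\geq-p}$ by (i). The component of weight
$p$ of $v$ lies in $R^{-p}\otimes C^p$, so $[v,v]\equiv\delta_vv\equiv0$ by
(ii).
\end{proof}

\subsection{Linear parts}
Let $\m$ be the kernel of the restriction $A\to B$. Then
\[
\m/\m^2=T[1]\oplus Y\oplus E,
\]
and the three summands lie in different degrees. By an \emph{endomorphism} of
$A$ we mean an algebra endomorphism inducing the identity on $B$. It
preserves each $F^p$ and extends uniquely to the completed localizations of
$A$, so it is the same as a morphism $M\to M$ which is the identity on $X$.
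Its \emph{linear part} is the induced $B$-linear map of $\m/\m^2$. A
derivation $A\to\m$ of degree $0$ has a linear part in the same way. An
operator preserving degree and filtration is \emph{pronilpotent} if it is
nilpotent on each $(A/F^p)^n$.

\begin{lemma}\label{l-lin}
Let $\phi$ be an endomorphism of $A$.
\begin{enumerate}
\item[(i)] If the linear part of $\phi$ is invertible, so is $\phi$. If it is
the identity, then $\phi-1$ is pronilpotent.
\item[(ii)] A derivation $A\to\m$ of degree $0$ whose linear part has square
zero is pronilpotent.
\item[(iii)] If $\phi$ preserves the bracket, its linear part is the identity
on $T[1]$ and preserves the pairing between $E$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monomials of degree $n$ and weight $<p$ have bounded length. Hence the powers
of $\m$ induce a finite filtration of $(A/F^p)^n$. Its quotients are the
parts of degree $n$ and weight $<p$ of the modules $\Sym^j(\m/\m^2)$, where
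the action is induced by the linear part. This gives (i) and (ii).

By Lemma \ref{l-filt}(i), the bracket $A^0\times A^{-1}\to A^0$ descends
modulo $F^1$. Up to sign it becomes the action of $T$ on $B$, which is
faithful. Since $[\m^2,A]\subset\m$, the bracket also induces a $B$-valued
pairing on $\m/\m^2$, extending that of $E$ with $Y$. Both are preserved by
$\phi$, whence (iii).
\end{proof}

\subsection{Shears}
Let $p\geq1$ and consider a finite sum
\begin{equation}\label{e-shear}
h=\sum_iu_iv_i\in A^{-1},\qquad |v_i|\geq p,\qquad
[u_i,v_j]=0\ \text{ for all }i,j.
\end{equation}
The linear part of $\ad_h=\sum(u_i\ad_{v_i}+v_i\ad_{u_i})$ takes values in
the span of the classes of the $u_i$ and $v_i$. It kills these classes,
because $[u_i,u_j]$ and $[v_i,v_j]$ have nonzero degree and so lie in $\m$.
Thus $\ad_h$ is pronilpotent by Lemma \ref{l-lin}(ii), and $\exp(\ad_h)$ is a
Poisson automorphism.

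\begin{definition}
A \emph{$p$-shear} is an automorphism $\exp(\ad_h)$ with $h$ as in
\eqref{e-shear}.
\end{definition}

By Lemma \ref{l-filt}(i), a $p$-shear is the identity on $(A/F^r)^n$ as soon
as $p\geq r+|n|$. So if $g_p$ is a finite product of $p$-shears for each $p$,
the infinite products $g_1g_2\cdots$ and $\cdots g_2g_1$ converge to Poisson
automorphisms.

\begin{lemma}\label{l-shear}
Let $p\geq1$ and $h=\sum r_im^i$, with $r_i\in R^{-p-1}$, $m^i\in C^p$ and
$[r_i,m^j]=0$. Then for every $S\in A^0$,
\[
\exp(-\ad_h)S\equiv S+\sum(\delta_Sr_i)\,m^i\mod F^{p+1}.
\]
\end{lemma}

\begin{proof}
We have $-[h,S]=[S,h]\equiv\sum(\delta_Sr_i)m^i$ by Lemma \ref{l-filt}(ii).
The derivation $\ad_h$ preserves $F^{p+1}$, kills $m^i$, and maps
$\delta_Sr_i\in R^{-p}$ into $F^1$ by Lemma \ref{l-filt}(i). Hence the higher
terms of the exponential lie in $F^{p+1}$.
\end{proof}

\subsection{Poisson derivations}
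The next proof is the Euler vector field argument of \cite{Roytenberg},
written in coordinates.

\begin{lemma}\label{l-ham}
A derivation $D$ of degree $0$ of the product and the bracket of
$\mathcal O_M$ equals $\ad_h$ for some $h\in A^{-1}$.
\end{lemma}

\begin{proof}
Work locally, and put $n_i=|q^i|$, $n_i^*=|q_i^*|$. By \eqref{e-darboux}, the
derivation $\epsilon(a)=|a|a$ is
$\sum(n_i^*q_i^*\,\ad_{q^i}-n_iq^i\,\ad_{q_i^*})$. It commutes with $D$. Set
\[
h=\sum\bigl(n_i^*q_i^*D(q^i)-n_iq^iD(q_i^*)\bigr).
\]
The sum converges, since its $i$-th term lies in $F^{n_i}$. Using
$D\,\ad_a-\ad_aD=\ad_{Da}$ and $n_i+n_i^*=-1$, we find
\[
\ad_h-(D\epsilon-\epsilon D)
=\sum(n_i+n_i^*)\bigl(D(q^i)\,\ad_{q_i^*}-D(q_i^*)\,\ad_{q^i}\bigr)=D.
\]
A Poisson central element of degree $-1$ is killed by $\epsilon$, and so is
zero. Therefore the local hamiltonians agree on overlaps.
\end{proof}

\section{Solutions of the classical master equation}\label{s-sol}

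\subsection{Proper solutions}
Call $S\in A^0$ \emph{proper} if $(M,S)$ is a BV variety with support
$(X,S_0)$. As $X$ is affine, axiom (iii) of Definition \ref{d-BV} says that
$(R,\delta_S)$ is exact in negative degrees. As $C^p$ is projective, every
$\delta_S$-cycle in $R^j\otimes C^p$ is a sum $\sum z_im^i$ with $z_i\in R^j$
cycles and $m^i\in C^p$.

\begin{lemma}\label{l-vanish}
If $S$ is proper, then $H^{-1}(A,d_S)=0$.
\end{lemma}

\begin{proof}
The component of weight $p$ of a cocycle in $F^p\cap A^{-1}$ is a
$\delta_S$-cycle in $R^{-p-1}\otimes C^p$. It thus equals $\delta_Sb_p$ for
some $b_p$ of weight $p$. Subtracting $d_Sb_p$ leaves a cocycle in $F^{p+1}$.
Repeating this, we get the primitive $\sum_pb_p$.
\end{proof}

\subsection{Trivial BV varieties}\label{ss-triv}
An acyclic complex of vector spaces is a sum of two-term complexes.
Accordingly, a \emph{trivial} BV variety $(N,S_N)$ is supported at a point
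and has ghosts $\beta^i,\gamma^i$, finitely many in each degree, with
\[
|\gamma^i|=|\beta^i|+1\geq2,\qquad S_N=\sum\beta_i^*\gamma^i.
\]
It is determined up to equivalence by the number of ghosts in each degree.

\begin{lemma}\label{l-triv}
If $S$ is proper, then $(M\times N,S+S_N)$ is a BV variety, and the inclusion
of $A$ in its algebra of functions is a quasi-isomorphism.
\end{lemma}

\begin{proof}
On the new variables the differential $d$ is $\beta^i\mapsto\pm\gamma^i$,
$\gamma_i^*\mapsto\beta_i^*$. Let $\kappa$ be the derivation of degree $-1$
which inverts these arrows and kills $A$, $\beta^i$ and $\gamma_i^*$. Then
$d\kappa+\kappa d$ multiplies a monomial by the number of new variables in
it, and $d$ and $\kappa$ preserve this number. So the monomials for which it
is positive span a contractible complement to $A$. The same argument applies
modulo $F^1$ and gives axiom (iii).
\end{proof}

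\subsection{Exact hamiltonians}
\begin{lemma}\label{l-exact}
Let $[S,S]=0$ and $w\in A^{-2}$, and suppose that $D=\ad_{d_Sw}$ is
pronilpotent. Then $e^D$ fixes $S$, and for every cocycle $a$,
\[
e^Da-a=d_S\sum_{j\geq1}\frac1{j!}D^{j-1}[w,a].
\]
\end{lemma}

\begin{proof}
We have $DS=-d_S^2w=0$, so $D$ commutes with $d_S$. Moreover $Da=d_S[w,a]$.
\end{proof}

\section{Existence and uniqueness}\label{s-eu}

\subsection{Existence}
\begin{theorem}\label{t-exist}
There is a proper solution with free ghost modules.
\end{theorem}

\begin{proof}
We construct the ghosts and the solution together. After step $p$ we shall
have free ghosts of degrees $\leq p$ and an element $S\in A^0$ such that
\begin{enumerate}
\item[(a)] $[S,S]\in F^{p+1}$;
\item[(b)] for $-p\leq j<0$, every $\delta_S$-cycle in $R^j$ lies in the
image of $\delta_S$.
\end{enumerate}
At step $0$ take no ghosts and $S=S_0$.

Suppose that step $p-1$ is done, and let $o\in R^{1-p}\otimes C^p$ be the
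component of weight $p$ of $[S,S]$. The Jacobi identity $[S,[S,S]]=0$ gives
$\delta_So=0$. Hence $o=-2\delta_Su$ with $u\in R^{-p}\otimes C^p$; this
follows from (b) if $p\geq2$, and $o=0$ if $p=1$. Since $B$ is Noetherian,
the cycles in $R^{-p}$ have finitely many generators $z_i$. Adjoin a ghost
$\beta^i$ of degree $p$ for each, and replace $S$ by
\[
S+u+\sum z_i\beta^i.
\]
By Lemma \ref{l-filt}(iii), (a) holds and $\delta_S$ is unchanged on
$R^{\geq-p}$. This part of $R$ has not grown, since $|\beta_i^*|=-p-1$. Now
$\delta_S\beta_i^*=z_i$, so (b) holds too.

The correction at step $p$ has weight $p$, so the process converges. The
limit restricts to $S_0$ and solves the master equation. It is proper because
the steps after the $p$-th change neither $R^{\geq-p-1}$ nor the differential
on it.
\end{proof}

\subsection{Three shears}
\begin{prop}\label{p-step}
Let $S,S'\in A^0$ be proper, with $S\equiv S'\bmod F^p$ for some $p\geq1$.
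There are a trivial BV variety $N$ with ghosts in degrees $p$ and $p+1$, and
a product $g$ of three $p$-shears of $M\times N$, such that
\[
g(S+S_N)\equiv S'+S_N\mod F^{p+1}.
\]
\end{prop}

\begin{proof}
All congruences are modulo $F^{p+1}$. By Lemma \ref{l-filt}(iii), $\delta_S$
and $\delta_{S'}$ agree on $R^{-p}$, and $\delta_S(S'-S)\equiv0$. Hence
\[
S'\equiv S+\sum_{i=1}^nz_im^i,
\]
where $m^i\in C^p$ and the $z_i\in R^{-p}$ are cycles for both differentials.
By properness, $z_i=\delta_Sa_i=\delta_{S'}a_i'$ for some
$a_i,a_i'\in R^{-p-1}$. Let $N$ have ghosts $\beta^i,\gamma^i$,
$1\leq i\leq n$, with $|\beta^i|=p$. Then $S_N\equiv0$. Put
\[
h_1=\sum a_i\beta^i,\qquad h_2=\sum\beta_i^*m^i,\qquad
h_3=\sum a_i'\beta^i,
\]
and $\sigma_j=\exp(-\ad_{h_j})$. In each sum one family of factors lives on
$M$ and the other on $N$, so Lemma \ref{l-shear} applies. It gives
\begin{align*}
\sigma_1S&\equiv S+\sum z_i\beta^i,\\
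\sigma_2\Bigl(S+\sum z_i\beta^i\Bigr)
&\equiv S+\sum z_i\beta^i+\sum z_im^i\equiv S'+\sum z_i\beta^i,\\
\sigma_3S'&\equiv S'+\sum z_i\beta^i.
\end{align*}
In the second line we used $[S+\sum z_j\beta^j,\beta_i^*]=z_i$. Take
$g=\sigma_3^{-1}\sigma_2\sigma_1$.
\end{proof}

\subsection{Stable equivalence}
\begin{theorem}\label{t-unique}
Two BV varieties $(T^*[-1]V,S)$ and $(T^*[-1]V',S')$ with support $(X,S_0)$
are stably equivalent if and only if their ghost modules $E^p$ and $E'^p$ are
stably isomorphic for every $p$.
\end{theorem}

\begin{proof}
The module $E$ is the part of positive degree of $\m/\m^2$, so it is an
invariant of equivalence. A trivial factor adds a free module to it. Thus the
condition is necessary.

Suppose that it holds. Adjoining pairs $\beta,\gamma$ with $|\beta|=1$ to the
two varieties, we make $E^1$ and $E'^1$ isomorphic. This changes $E^2$ and
$E'^2$ only by free summands, so we can continue in degree $2$, and so on.
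Each degree is changed at most twice. We may therefore assume that $V=V'$, so
that $S$ and $S'$ are proper solutions on the same $M$. They are congruent
modulo $F^1$, since both restrict to $S_0$.

Apply Proposition \ref{p-step} for $p=1,2,\dots$, each time to the pair of
proper solutions produced by the previous application. We get trivial factors
$N_p$ and products $g_p$ of $p$-shears. The product $N$ of all $N_p$ has
finitely many ghosts in each degree, so it is a trivial BV variety. Extend
$g_p$ to $M\times N$ by the same hamiltonians; it then fixes the variables of
$N_j$ for $j>p$. Consequently
\[
g_p\cdots g_1(S+S_N)\equiv S'+S_N\mod F^{p+1}
\]
for all $p$, and $\cdots g_2g_1$ sends $S+S_N$ to $S'+S_N$.
\end{proof}

\section{Automorphisms}\label{s-auto}

In Sections \ref{ss-unip} and \ref{ss-diag}, $S\in A^0$ is proper, $d=d_S$
and $\delta=\delta_S$. An automorphism of $(M,S)$ is regarded as a Poisson
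automorphism of $A$ fixing $S$.

\subsection{Unipotent automorphisms}\label{ss-unip}
\begin{prop}\label{p-unip}
An automorphism $\phi$ of $(M,S)$ which induces the identity on $R=A/F^1$
induces the identity on $H^\bullet(A,d)$.
\end{prop}

\begin{proof}
The linear part of $\phi$ is the identity on $T[1]\oplus Y$, and hence on $E$
by Lemma \ref{l-lin}(iii). So $\phi-1$ and $D=\log\phi$ are pronilpotent.
Modulo any $F^r$, the identities saying that $e^{tD}$ preserves the product
and the bracket of two given elements are polynomial in $t$. They hold for
all positive integers $t$, hence identically. Thus $D$ is a derivation of
both operations, and $D=\ad_h$ by Lemma \ref{l-ham}. From $\phi S=S$ we get
$dh=-DS=0$. By Lemma \ref{l-vanish}, $h$ is exact, and Lemma \ref{l-exact}
concludes the proof.
\end{proof}

\subsection{Moving the diagonal}\label{ss-diag}
Let $P=A\hat\otimes_kA$ be the algebra of functions on $M\times M$, with the
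sign of the bracket reversed on the second factor. Changing the signs of the
$q_i^*$ in that factor identifies it with the algebra of
$T^*[-1](V\times V)$, so Section \ref{s-graded} and Lemma \ref{l-exact} apply
to $P$. The element
\[
\Sigma=S\otimes1-1\otimes S
\]
solves the master equation, and $d_\Sigma$ is the tensor product
differential. The multiplication $\mu\colon P\to A$ is therefore a chain map.
Its kernel is the ideal generated by the elements $a\otimes1-1\otimes a$. The
bracket of two such elements is again of this form, so \emph{the kernel of
$\mu$ is closed under the bracket}.

\begin{prop}\label{p-diag}
For every automorphism $\phi$ of $(M,S)$ there is an automorphism $\psi$ of
$(M,S)$ which induces the same map as $\phi$ on $R$, and the identity on
$H^\bullet(A,d)$.
\end{prop}

\begin{proof}
\emph{(a) Construction of shears.} We construct $p$-shears $G_p$ of $P$, with
hamiltonians $d_\Sigma w_p$ where $w_p\in F^p$, such that the endomorphism
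\[
g_p(a)=\mu\,G_1\cdots G_p(1\otimes a)
\]
of $A$ induces the same map as $\phi$ on $R^{\geq-p-1}$. Such shears fix
$\Sigma$, so $g_p$ commutes with $d$. The identity map $g_0$ agrees with
$\phi$ on $R^{\geq-1}$ by Lemma \ref{l-lin}(iii).

Let $p\geq1$. By projectivity there are finitely many $y_i\in Y^{-p-1}$ and
$c^i\in E^p$ such that $y=\sum[c^i,y]\,y_i$ for all $y\in Y^{-p-1}$. The
chain maps $g_{p-1}$ and $\phi$ of $R$ agree in degree $-p$. So
$g_{p-1}y_i-\phi y_i$ is a cycle in $R$, and equals $\delta b_i$ for some
$b_i\in R^{-p-2}$. Put $w_p=\sum b_i\otimes c^i$. Then
\begin{equation}\label{e-h}
h=d_\Sigma w_p=\sum\bigl(db_i\otimes c^i+(-1)^p\,b_i\otimes dc^i\bigr)
\end{equation}
has the form \eqref{e-shear}, and we set $G_p=\exp(\ad_h)$.

We compute in $P/F^1=R\otimes_kR$. There $\ad_h$ kills $R\otimes1$, since
$c^i,dc^i\in F^1$. It kills $1\otimes R^{\geq-p}$ by Lemma \ref{l-filt}(i).
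For $y\in Y^{-p-1}$ the element $[dc^i,y]$ has degree $1$, so
\[
[h,1\otimes y]=-\sum\delta b_i\otimes[c^i,y].
\]
The right side lies in $R\otimes_kB$, which is killed by $\ad_h$ and fixed by
$G_1,\dots,G_{p-1}$. Hence $g_p=g_{p-1}=\phi$ on $R^{\geq-p}$, and in $R$
\[
g_py=g_{p-1}y-\sum[c^i,y]\,\delta b_i=\phi y.
\]
By multiplicativity, $g_p=\phi$ on $R^{\geq-p-1}$.

\emph{(b) Action on cohomology.} Let $G=G_1G_2\cdots$, and define
endomorphisms of $A$ by
\[
f(a)=\mu\,G(a\otimes1),\qquad g(a)=\mu\,G(1\otimes a).
\]
They commute with $d$, and by (a) they induce on $R$ the identity and $\phi$,
respectively. Let $x\in P$ be a cocycle. Lemma \ref{l-exact} gives
$G_px-x=d_\Sigma\xi_p$, where $\xi_p\to0$ because $[w_p,x]\to0$. Thus
\[
Gx-x=d_\Sigma\sum_pG_1\cdots G_{p-1}\xi_p.
\]
Taking $x=a\otimes1$ and $x=1\otimes a$ and applying $\mu$, we see that $f$
and $g$ induce the identity on $H^\bullet(A,d)$.

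\emph{(c) Invertibility of $f$ and $g$.} For $h$ as in \eqref{e-h}, the
linear part of $\ad_h$ takes values in the submodule spanned by $Y\otimes1$
and $1\otimes E$. It kills this submodule, since the bracket of two elements
of degree $\leq-2$, or of two elements of positive degree, lies in $\m$. So
the linear part of $G$ is the identity on this submodule and on the quotient
by it. Restricted to the diagonal of $X\times X$, it therefore has the form
\[
1\otimes y\mapsto1\otimes y+Ly\otimes1,\qquad
c\otimes1\mapsto c\otimes1+1\otimes Kc\qquad(y\in Y,\ c\in E),
\]
with $L\in\mathrm{End}_B(Y)$, $K\in\mathrm{End}_B(E)$, and it fixes the other
summands. As it preserves the pairing, $[c,Ly]-[Kc,y]=0$ for $|c|+|y|=-1$.
In other words, $K$ is the transpose of $L$. The linear part of $g$ is $1+L$
on $Y$, that of $f$ is $1+K$ on $E$, and both are the identity on the
remaining summands. Now $1+L$ is invertible, because $g$ and $\phi$ agree on
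$R$. So is its transpose $1+K$. By Lemma \ref{l-lin}(i), $f$ and $g$ are
invertible.

\emph{(d) Conclusion.} Put $\psi=f^{-1}g$. By (b), it has the required action
on $R$ and on cohomology. By its definition,
\[
b\otimes1-1\otimes a\in\ker(\mu G)\quad\Longleftrightarrow\quad b=\psi a.
\]
Since $G$ is a Poisson automorphism, $\ker(\mu G)$ is closed under the
bracket. It thus contains $[\psi a,\psi a']\otimes1-1\otimes[a,a']$ for all
$a,a'$, which means that $\psi$ preserves the bracket. It also contains
$\Sigma$, since $G\Sigma=\Sigma$, which means that $\psi S=S$.
\end{proof}

\subsection{Invariance of the BRST cohomology}
\begin{theorem}\label{t-auto}
An automorphism $\phi$ of a BV variety $(M,S)$ acts as the identity on
$\mathcal H^\bullet(\mathcal O_M,d_S)$. If $M=T^*[-1]V$, it also acts as the
identity on the cohomology of the complex of global sections.
\end{theorem}

\begin{proof}
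For the second claim, write $\phi=\psi\circ(\psi^{-1}\phi)$ with $\psi$ as in
Proposition \ref{p-diag}, and apply Proposition \ref{p-unip} to
$\psi^{-1}\phi$. The first claim follows, because the affine open sets over
which $M$ is a shifted cotangent bundle form a basis of the topology.
\end{proof}

\begin{cor}\label{c-can}
Let $(M_1,S_1)$ and $(M_2,S_2)$ be any BV varieties with support $(X,S_0)$.
There is a unique isomorphism of sheaves of $P_0$-algebras between their BRST
cohomologies which is locally induced by stable equivalences. These
isomorphisms are compatible with composition.
\end{cor}

\begin{proof}
Over a small affine open set both varieties are shifted cotangent bundles
with free ghost modules. There Theorem \ref{t-unique} gives an equivalence
$\Phi\colon M_1\times N_1\to M_2\times N_2$ with $N_1,N_2$ trivial. By Lemma
\ref{l-triv}, $\Phi$ induces an isomorphism of the cohomology sheaves. This
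isomorphism does not change if $\Phi$ is multiplied by the identity of a
further trivial factor.

Let $\Phi'\colon M_1\times N_1'\to M_2\times N_2'$ be another equivalence.
Multiplying by trivial factors, we may assume that $N_1=N_1'$. Then $N_2$ and
$N_2'$ have equally many ghosts in each degree, and we may identify them. Now
$\Phi^{-1}\Phi'$ is an automorphism, so $\Phi$ and $\Phi'$ induce the same
map by Theorem \ref{t-auto}. Hence the local isomorphisms are unique, and
they glue. The last claim holds because two stable equivalences can be
composed after multiplication by trivial factors.
\end{proof}

This completes the proof of Theorem \ref{t-main}.

\section{An example}\label{s-ex}

The condition on the ghost modules in Theorem \ref{t-main}(i) cannot be
dropped.

\begin{example}\label{ex-curve}
Let $X$ be a smooth projective complex curve of genus $2$ with one
non-Weierstrass point $x$ removed. Then $\Omega^1_X$ is nontrivial: a form
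without zeros or poles on $X$ would have divisor $2x$, making $x$ a
Weierstrass point.

Let $S_0=0$. As in \cite[Example 6.5]{FK}, take $V=T[1]X$, and let $S$ be the
de Rham differential, regarded as a function on $T^*[-1]V$. If $t$ is a local
coordinate and $\beta=dt$, then $S=\pm t^*\beta$. Thus $[S,S]=0$, and
$R=B[t^*,\beta^*]$ with $\delta_S\beta^*=\pm t^*$ is exact in negative
degrees. This is a BV variety with $E^1=\Omega^1(X)$. Adding free modules to
$E^1$ does not change its determinant, so it never becomes free. Hence this
BV variety is not stably equivalent to the one of Theorem \ref{t-exist}.
\end{example}

The discrepancy with \cite{FK} arises in the proof of Lemma A.3 there, where
a projective module of generators is made free by adding a complement. That
operation is in general not a product with a BV variety supported at a point.
By Corollary \ref{c-can}, it has no consequences for the BRST cohomology
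sheaf.

\end{document}
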